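\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf d}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Bochner's theorem in positive characteristic]{Bochner's theorem in positive characteristic under Kato bounds on the Ricci curvature}
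\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed Riemannian $n$-manifold with small Kato constant satisfies Bochner's inequality $b_1\le n$ over every field, with the possible exception of $O(\log^6 n)$ characteristics, whose product is at most $\exp(O(\log^6n))$. When the Ricci curvature is non-negative and the characteristic exceeds this bound, equality holds only for flat tori. Harmonic forms are replaced by the entropy of the heat kernel on finite abelian coverings.
\end{abstract}

\maketitle

\section{Introduction}

By Bochner's theorem, a closed manifold $(M^n,g)$ with $\Ric\ge0$ satisfies
\[
b_1(M;\R)\le n,
\]
and only flat tori achieve equality. Gromov \cite{Gro1} and Gallot \cite{Gal} extended the inequality to almost non-negative Ricci curvature, where the equality case was settled by Colding \cite{Col} and Cheeger--Colding \cite{CC}. The pointwise curvature assumption was later weakened by means of the following quantity.

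\begin{defn}
Let $(M^n,g)$ be closed with diameter $D$, and let $\Ric_-$ be the negative part of the least eigenvalue of its Ricci tensor. With $\Delta=\operatorname{div}\nabla$, the \emph{Kato constant} of $(M^n,g)$ is
\[
\mathrm k_{D^2}(M^n,g):=\sup_{M}\int_0^{D^2}e^{t\Delta}\Ric_-\di t .
\]
\end{defn}

If $\Ric\ge-\delta D^{-2}g$, the Kato constant is at most $\delta$. Rose \cite{Ros} and Carron \cite{Car} proved Bochner's inequality for small Kato constant, and Carron, Mondello and Tewodrose \cite{CMT} proved the corresponding torus stability theorems.

All these results concern real coefficients and say nothing about torsion. Gromov \cite{Gro2} suggested that the torus has the largest Betti numbers among manifolds of non-negative sectional curvature, whatever the field. In degree one this is the inequality
\begin{equation}\label{Bp}\tag{B$_p$}
b_1(M;\F_p)\le n .
\end{equation}
The generalized Margulis lemma of Kapovitch and Wilking \cite{KW}, which follows work of Fukaya and Yamaguchi \cite{FY}, gives \eqref{Bp} under almost non-negative Ricci curvature for all $p\ge p_0(n)$. It is proved by contradiction and gives no value for $p_0(n)$. For $\Ric\ge0$, Xu \cite{Xu} obtained the explicit bound $n^{n^{20n}}$ on the number of generators of $\pi_1(M)$.

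Our first result shows that \eqref{Bp} can fail for very few primes. Throughout, manifolds are connected, $n\ge2$, and
\[
q_n:=\exp\big(C_*(\log n)^6\big),
\]
where $C_*$ is a sufficiently large absolute constant.

\begin{thmA}\label{A}
There exists $\delta(n)>0$ with the following property. If $(M^n,g)$ is closed, $\mathrm k_{D^2}(M^n,g)\le\delta(n)$, and $H_1(M;\Z)$ surjects onto $(\Z/q\Z)^{n+1}$ for an integer $q\ge2$, then $q<q_n$.

Hence the product of all primes $p$ with $b_1(M;\F_p)>n$ is less than $q_n$. In particular \eqref{Bp} holds for every $p\ge q_n$, and it fails for at most $2C_*(\log n)^6$ primes.
\end{thmA}

Our second result is the full Bochner theorem in characteristic $p\ge q_n$.

\begin{thmA}\label{B}
Let $(M^n,g)$ be closed with $\Ric\ge0$, and let $p\ge q_n$ be prime. Then $b_1(M;\F_p)\le n$, with equality if and only if $(M^n,g)$ is a flat torus.
\end{thmA}

\begin{rem}
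We do not decide \eqref{Bp} for the remaining primes, nor whether $q_n$ can be taken independent of $n$. The exponent $6$ is not optimized. The constant $C_*$ is effective, but $\delta(n)$ is not. Rigidity as in Theorem \ref{B} does not extend to almost non-negative curvature: there are nilmanifolds other than tori with $b_1(M;\F_p)=n$, see \cite[Corollary 8.1]{KW}.
\end{rem}

By \cite{RS}, Theorem \ref{A} applies when $D^2\Ric_-$ is small in the averaged $L^r$ norm, $r>n/2$. Theorem \ref{B}, applied to finite coverings, and Burnside's basis theorem give the following.

\begin{cor}
If $(M^n,g)$ is closed with $\Ric>0$ and $p\ge q_n$ is prime, every $p$-subgroup of $\pi_1(M)$ is generated by $n-1$ elements.
\end{cor}

Let us describe the proof. The Fisher information of the heat kernel defines a ``dimension at scale $\sqrt t$'', which is at most $n$ and decreases with $t$. This quantity and its monotonicity are not new: see Chow--Koirala \cite{CK}, Ge \cite{Ge} and Koirala \cite{Koi}. We climb a tower of abelian coverings while letting $t$ decrease. Each factor $\Z/q\Z$ of the deck group raises the dimension by one. The sharp value one comes from the entropy power inequality, in a discrete form modelled on \cite[Lemma 2.4]{GT}.

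The main difficulty is that the right tower depends on the base point, whereas the entropy power inequality controls the dimension only on average over that point. A Ricci bound gives no direct comparison between the lengths of deck transformations at different points. Kapovitch and Wilking overcome a similar difficulty by their rescaling theorem. Our substitute is quantitative. The entropy of a covering is almost constant along the directions in which the base almost splits (Proposition \ref{ent}), and the remaining directions are paid for by an increase of the dimension (Proposition \ref{split}).

The letters $C,c$ denote positive absolute constants, which may change from line to line.

\section{The curvature-dimension condition and consequences}

A closed weighted manifold $(M^n,g,\mu)$, with $\mu=e^{-\varphi}\nu_g$ and $\varphi$ smooth, satisfies the condition $\mathrm{CD}(-K,n+1)$, $K\ge0$, if
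\begin{equation}\label{CD}\tag{CD}
\Ric+\nabla^2\varphi-d\varphi\otimes d\varphi\ge-Kg .
\end{equation}
This condition passes to coverings.

\subsection{Time change}
The next statement is a form of the main idea of \cite{CMT2}.

\begin{prop}\label{time}
If $\mathrm k_{D^2}(M^n,g)\le\delta$ with $0<\delta\le(2n)^{-2}$, then $M$ carries a weighted metric of diameter at most $2D$ satisfying \eqref{CD} with $K=4\delta/D^2$.
\end{prop}

\begin{proof}
Take $v$ smooth with $\Ric_-\le v\le\Ric_-+\delta/D^2$ and set
\[
u=1+2n^2\int_0^{D^2}(1-t/D^2)\,e^{t\Delta}v\di t,\qquad f=n^{-2}\log u .
\]
Then $1\le u\le2$ and $-\Delta u\ge2n^2(v-2\delta/D^2)$, so $-\Delta f\ge v-4\delta/D^2+n^2|df|^2$. For the metric $e^{2f}g$ and $\varphi=(n-2)f$, the left side of \eqref{CD} equals
\[
\Ric_g-(\Delta f)g-(n-1)(n-2)\,df\otimes df\ \ge\ -4\delta D^{-2}e^{2f}g.\qedhere
\]
\end{proof}

\subsection{Heat kernel estimates}
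Assume \eqref{CD}. Let $L=\Delta-\nabla\varphi\cdot\nabla$ and $P_t=e^{tL}$, with kernel $p_t$ relative to $\mu$. We only consider times with $Kt\le1$, and we put $\tau_t=2\int_0^te^{-2Ks}\di s$. We use the following standard estimates (see \cite{BGL}, and \cite{Wang} for \eqref{H3}):
\begin{gather}
|\nabla P_tu|^2\le e^{2Kt}P_t|\nabla u|^2,\label{H1}\\
\tau_t|\nabla P_tu|^2\le P_t(u^2)-(P_tu)^2\le e^{2Kt}\tau_tP_t|\nabla u|^2,\label{H2}\\
\int p_t(x',\cdot)\log\frac{p_t(x',\cdot)}{p_t(x,\cdot)}\di\mu\le\frac{\dist(x,x')^2}{2\tau_t}\le\frac{\dist(x,x')^2}{t},\label{H3}\\
\int\dist(x,\cdot)^2p_t(x,\cdot)\di\mu\le Cnt,\qquad\int|\nabla\log p_t(x,\cdot)|^2p_t(x,\cdot)\di\mu\le\frac{Cn}t .\label{H4}
\end{gather}
The last two follow from Laplacian comparison and from the Li--Yau inequality.

\subsection{The dimension at a given scale}
Define two quadratic forms on $T_xM$ by
\begin{align*}
\cF_t(v,v)&=\tau_t\int\frac{(\partial_vp_t(x,y))^2}{p_t(x,y)}\di\mu(y),\\
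\Pi_t(v,v)&=\sup\big\{(\partial_vP_tu(x))^2:\ u\in C^\infty(M),\ e^{2Kt}P_t|\nabla u|^2(x)\le1\big\}.
\end{align*}
We identify forms with endomorphisms through $g$, and call $d(t,x)=\tr\cF_t$ the \emph{dimension at time $t$}. The directions in which $\Pi_t$ is close to $g$ are those in which $M$ almost splits at scale $\sqrt t$.

\begin{prop}\label{mono}
We have $0\le\Pi_t\le\cF_t\le g$, and both forms are non-increasing in $t$. In particular $0\le d(t,x)\le n$.
\end{prop}

\begin{proof}
Put $u=\partial_v\log p_t(x,\cdot)$ and $I=\cF_t(v,v)/\tau_t$. At $x$ we have $P_tu=0$ and $P_t(u^2)=\partial_vP_tu=I$. The first inequality in \eqref{H2} gives $\cF_t\le g$. The heat equation in $y$ gives
\begin{equation}\label{dI}
\partial_tI=-2P_t|\nabla u|^2(x),
\end{equation}
so the second inequality in \eqref{H2} gives $\partial_t(\tau_tI)\le0$. For any function $f$, $(\partial_vP_tf)^2\le I\,(P_t(f^2)-(P_tf)^2)$, whence $\Pi_t\le\cF_t$. Finally, for $s<t$ we get $\Pi_t\le\Pi_s$ by testing $\Pi_s$ with $P_{t-s}f$ and using \eqref{H1}.
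\end{proof}

The next result says that, up to the loss of dimension, all the directions counted by $d$ split. It is essential that the constant does not depend on $n$.

\begin{prop}\label{split}
If $8Kt\le1$, there is a probability measure $m_t$ on $[0,8t]$, depending only on $t$, such that for every $x$
\[
\int P_r(\tr\Pi_t^2)(x)\di m_t(r)\ge d(8t,x)-C\big(d(4t,x)-d(8t,x)\big).
\]
\end{prop}

\begin{proof}
Fix $T\in[4t,8t]$. Let $U(y)=\tau_T\nabla_x\log p_T(x,y)\in T_xM\simeq\R^n$ and
\[
Z_r=e^{Kr}\,dP_{T-r}U,\qquad\Phi(r)=P_r(Z_r\,{}^tZ_r)(x),\qquad0\le r\le T .
\]
Bochner's formula shows that the matrix $\Phi$ is non-decreasing and that $\tr\Phi'\ge2P_r|\nabla Z_r|^2(x)$. The covariance matrix of $U$ under $p_T(x,\cdot)\mu$ is $\tau_T\cF_T=2\int_0^Te^{-2Kr}\Phi\di r$. By \eqref{dI},
\[
\Phi(T)=\cF_T+E,\qquad E:=-\tfrac12e^{2KT}\tau_T\,\partial_T\cF_T\ge0 .
\]
So $\Phi(T)-\Phi(r)$ has mean $E$ for the probability measure $2e^{-2Kr}\di r/\tau_T$. With $\epsilon=\tr E$, this yields
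\begin{equation}\label{half}
\tr\big(\Phi(T)-\Phi(T/2)\big)\le2\epsilon .
\end{equation}

Fix $r\in[T/2,3T/4]$. The matrix $N=e^{2KT}P_{T-r}(dU\,{}^tdU)-Z_r{}^tZ_r$ is non-negative, and $P_r(\tr N)(x)\le2\epsilon$ by \eqref{half}. At a point $y$, choose orthonormal bases with $Z_rv_i=\sigma_ia_i$ and $\sigma_1\ge\dots\ge\sigma_n\ge0$. Put $N_i=N(a_i,a_i)$. Testing $\Pi_{T-r}\le\Pi_t$ with $\langle a_i,U\rangle$ gives $\Pi_t(v_i,v_i)\ge\sigma_i^2/(\sigma_i^2+N_i)$ when $\sigma_i>0$. Then $\Pi_t(v_i,v_i)^2\ge\max(0,1-2N_i/\sigma_i^2)$, so
\begin{equation}\label{pi2}
\tr\Pi_t^2\ge\sum_i\min(4\sigma_i^2,1)-8\tr N .
\end{equation}

Let $\Sigma=(Z_r{}^tZ_r)^{1/2}$, $\bar\Sigma=P_r\Sigma(x)$ and $\mathcal V=P_r|\Sigma-\bar\Sigma|^2(x)$, with Hilbert--Schmidt norms. The map $Z\mapsto(Z\,{}^tZ)^{1/2}$ is $\sqrt2$-Lipschitz \cite{AY}, so \eqref{H2} gives $\mathcal V\le CT\tr\Phi'(r)$. Moreover
\[
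\bar\Sigma^2\le\Phi(r)\le\mathrm{Id}+E,\qquad\tr\bar\Sigma^2=\tr\Phi(r)-\mathcal V\ge d(T,x)-\epsilon-\mathcal V .
\]
The decreasingly ordered eigenvalues $\rho_i$ of $\bar\Sigma$ therefore satisfy $\sum\min(\rho_i^2,1)\ge d(T,x)-2\epsilon-\mathcal V$. Now $\min(4\sigma_i^2,1)\ge\min(\rho_i^2,1)-4(\sigma_i-\rho_i)^2$, and $\sum(\sigma_i-\rho_i)^2\le|\Sigma-\bar\Sigma|^2$ by the Hoffman--Wielandt inequality. With \eqref{pi2} we get
\[
P_r(\tr\Pi_t^2)(x)\ge d(T,x)-C\epsilon-CT\tr\Phi'(r).
\]
Average over $r$ using \eqref{half}. Since $\epsilon\le-CT\partial_Td(T,x)$, it remains to average over $T\in[4t,8t]$ with respect to $\mathrm dT/T$.
\end{proof}

\section{Abelian coverings}\label{cov}

Let $(M^n,g,\mu)$ satisfy \eqref{CD}, with $\mu(M)=1$. Let $X\to M$ be a connected normal covering whose deck group $A\ne0$ is finite abelian of exponent $q$. Put
\[
\ell=n+\log_2|A|,\qquad\rk G=\frac{\log|G|}{\log q}\quad\text{for a subquotient $G$ of $A$.}
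\]
For a subgroup $B\subset A$, we write $p^B_t,\cF^B_t,\Pi^B_t,d_B$ for the objects attached to $X/B$ with the lifted metric and measure. The last three are $A$-invariant, so they are defined on $M$. If $U\subset V$, then $p^V_t$ is obtained by summing $p_t^U$ over fibres. The Cauchy--Schwarz inequality then gives $\cF^V_t\le\cF_t^U$, so $d_V\le d_U$.

\subsection{The entropy of a covering}
For $G=V/U$, set
\[
S_G(t,x)=\int_{X/U}p^U_t(x,y)\log\frac{p^V_t(x,y)}{p^U_t(x,y)}\di\mu(y).
\]
If $y\in X/U$ has density $p_t^U(x,\cdot)$ and $\bar y$ is its image in $X/V$, this is the conditional Shannon entropy $H(y\mid\bar y)$. It is a function of $x\in M$ with values in $[0,\log|G|]$, and $S_{V/U}=S_V-S_U$.

\begin{prop}\label{ent}
For $G=V/U$ the following hold.
\begin{enumerate}[i)]
\item $\partial_tS_G\ge0$ and $(\partial_t-L)S_G=(d_U-d_V)/\tau_t\ge0$.
\item $|\nabla S_G|\le C\ell/\sqrt t$, and $(\partial_vS_G)^2\le e^{2Kt}\,\partial_tS_G\cdot(g-\Pi^V_t)(v,v)$ for all $v\in TM$.
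\end{enumerate}
Moreover, for any subgroups $B,B'$ of $A$,
\begin{equation}\label{super}
S_{(B+B')/B}\ge S_{B'/(B\cap B')} .
\end{equation}
\end{prop}

\begin{proof}
We have $S_G=h_U-h_V$, where $h_B=-\int_{X/B}p^B_t\log p_t^B\di\mu(y)$. Direct differentiation gives $(\partial_t-L)h_B=d_B/\tau_t$ and $\partial_th_B=\int|\nabla_y\log p^B_t|^2p^B_t\di\mu$.

Fix $(t,x)$ and let $f=\log(p_t^V/p_t^U)(x,\cdot)$ on $X/U$. Consider the form $(u,u')=P_t\langle\nabla u,\nabla u'\rangle(x)$. Summing over fibres shows that $(f,u)=0$ for every $u$ lifted from $X/V$. Taking $u=\log p^V_t(x,\cdot)$, we get $\partial_tS_G=(f,f)$. This proves i).

Since both kernels have mass one, $\partial_vS_G=\partial_vP_tf(x)$, with $f$ held fixed. By \eqref{H1}, the functional $u\mapsto\partial_vP_tu(x)$ has norm at most $|v|$ for the form $e^{2Kt}(\cdot,\cdot)$. Its restriction to lifted functions has squared norm $\Pi^V_t(v,v)$. Bessel's inequality gives the second estimate in ii). The first follows from \eqref{H2}, because $P_t(f^2)(x)\le(1+\log|G|)^2$ by concavity of $\log^2$ on $[e,\infty)$.

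Finally, \eqref{super} is the submodularity of entropy: the images of a point in $X/B$ and $X/B'$ each determine its image in $X/(B+B')$, and together determine its image in $X/(B\cap B')$.
\end{proof}

\subsection{Entropy and displacement}
For $\gamma\in G=V/U$, let $|\gamma|_x=\dist(x,\gamma x)$, computed in $X/U$. As $A$ is abelian, this depends only on the point $x\in M$. It is a norm on $G$, and the norm of a coset is the least norm of its elements. Put
\[
\diam_xG=\max_{\gamma\in G}|\gamma|_x,\qquad G(x,\rho)=\big\langle\gamma\in G:\ |\gamma|_x\le\rho\big\rangle .
\]
Every non-zero element of $G/G(x,\rho)$ has norm greater than $\rho$.

\begin{prop}\label{three}
Let $G=V/U$, $x\in M$ and $R>0$.
\begin{enumerate}[i)]
\item $S_G(t,x)\ge\log|G|-(\diam_xG)^2/t$.
\item If $G(x,R)=0$, then $S_G(t,x)\le C\ell^2\sqrt t/R$.
\item If no subgroup $F\neq0$ of $G$ has $\diam_xF\le3\ell^2R$, and $3\ell\rho\le R$, then
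\[
S_G(2t,x)\ge\frac{S_G(t,x)+P_tS_G(t,\cdot)(x)}2+\frac{\log2}2\rk G(x,\rho)-C\ell^2\Big(\frac{\sqrt t}R+\frac{\rho^2}t\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We work on $X/U$, and bars denote images in $X/V$. Let $y$ have density $p_t(x,\cdot)$. Let $\eta$ be an independent random element of $G$ with $|\eta|_x\le r$. Since $\eta y$ and $y$ have the same image, $H(\eta y\mid\bar y)-H(y\mid\bar y)$ is the difference of their differential entropies, which is the mutual information of $\eta$ and $\eta y$. This is at most the mean relative entropy of $p_t(\eta x,\cdot)$ with respect to $p_t(x,\cdot)$. So by \eqref{H3},
\begin{equation}\label{absorb}
H(\eta y\mid\bar y)\le S_G(t,x)+r^2/t .
\end{equation}
Taking $\eta$ uniform proves i).

Now let $z$ have density $p_t(x,\cdot)$ and, given $z$, let $y$ have density $p_t(z,\cdot)$. Let $z_0$ be a lift of $\bar z$ nearest to $x$, and $y_0$ a lift of $\bar y$ nearest to $z_0$. Write $z=\xi z_0$ and $y=(\xi+\xi')y_0$. Given $(\bar z,\bar y)$, the variables $\xi,\xi'\in G$ are independent, with laws proportional to $p_t(x,\xi z_0)$ and $p_t(z_0,\xi'y_0)$. Thus
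\[
H(\xi\mid\bar z,\bar y)=S_G(t,x),\qquad H(\xi'\mid\bar z,\bar y)=P_tS_G(t,\cdot)(x).
\]
We have $|\xi|_x\le2\dist(x,z)$ and $|\xi'|_x\le2\dist(z,y)+2\dist(x,z)$. Replace $\xi$ and $\xi'$ by $0$ when their norm exceeds $R/3$. This preserves conditional independence, and by \eqref{H4} it affects an event of probability at most $Cnt/R^2$. By Fano's inequality, the conditional entropies of $G$-valued variables change by at most $C\ell^2\sqrt t/R$. This proves ii).

For iii), apply Lemma \ref{lift}. The subgroup $F$ it provides is zero. So the ball of radius $R$ in $G$ embeds additively in a free abelian group, by a section $\iota$. Let $m\le\ell$ be the rank of the group generated by the $\iota(\gamma)$ with $|\gamma|_x\le\rho$. This group maps onto $G(x,\rho)$, so $|G(x,\rho)|\le q^m$. Choose $\gamma_1,\dots,\gamma_m$ of norm at most $\rho$ with independent lifts. For $u\in[0,1]^m$, let $\eta_u=\sum\beta_i\gamma_i$, where the $\beta_i$ are independent Bernoulli variables with parameters $u_i$. By \eqref{absorb} at time $2t$,
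\[
S_G(2t,x)+\ell^2\rho^2/t\ge H(\eta_uy\mid\bar y)\ge H(\xi+\xi'+\eta_u\mid\bar z,\bar y).
\]
After the truncation, all three summands have norm at most $R/3$, so the sum can be computed through $\iota$. Integrate in $u$ and apply Lemma \ref{epi} conditionally on $(\bar z,\bar y)$.
\end{proof}

\section{The rank estimate}

Both theorems follow from the next result. We keep the setting of Section \ref{cov}.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that the following holds. Suppose that $W$ and $t_0$ satisfy
\[
W\ge\ell^{C_0},\qquad\log q\ge C_0(\log W)^6,\qquad\sqrt{t_0}\ge20\max_x\diam_xA,\qquad Kt_0\le W^{-2}.
\]
Then
\[
\rk A+\frac12\int_Md_A(t_0/W,x)\di\mu(x)\le n+\frac1{100}.
\]
\end{theorem}

The proof occupies this section, and $C_0$ is taken as large as needed. Set
\[
t_j=t_0W^{-j},\quad N=\lceil\log_2(1+W)\rceil,\quad J=16N+16,\quad\theta_j=\frac23-\frac{j\bmod J}{3J}\in\Big(\frac13,\frac23\Big].
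\]
A non-negative sequence $(\eps_i)_{i\ge-1}$ is \emph{negligible} if $\sum_i\eps_i\le C\ell^CW^{-c}$. Below, $\eps_i$ denotes the $i$-th term of a negligible sequence, which may change from line to line. Negligibility is preserved if we multiply by fixed powers of $\ell$ or $\log W$, or sum over $CJ$ consecutive indices. We need summable errors because the number of relevant scales is not bounded.

\medskip
\textbf{Step 1. A random tower.}
Fix $x\in M$. We construct random subgroups $A=D_{-1}\supset D_0\supset D_1\supset\cdots$ such that $D_j$ almost maximizes
\[
\phi_j(B)=S_B(t_j,x)-\theta_j\log|B|
\]
among the subgroups of $D_{j-1}$. This resembles a Harder--Narasimhan filtration. To make its law depend smoothly on $x$, we use the exponential mechanism of \cite{MT}.

Fix $\chi:\R_+\to[0,1]$, equal to $0$ on $[0,1/20]$ and to $1$ on $[1/10,\infty)$, with $\sqrt\chi$ and $\sqrt{1-\chi}$ Lipschitz. At step $j\ge0$, toss a coin with success probability $\chi(\diam_xD_{j-1}/\sqrt{t_j})$. On failure set $D_j=D_{j-1}$. On success choose $D_j=B\subset D_{j-1}$ with probability proportional to $\exp(W^{1/4}\phi_j(B))$. Call the step \emph{active} if $\diam_xD_{j-1}>\sqrt{t_j}/20$. Step $0$ is not active, so $D_0=A$.

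From now on $x$ is random with law $\mu$. We write $\E$ for the joint expectation and often omit $x$. Let $\pi_j$ be the probability that step $j$ is active. We claim that
\begin{equation}\label{active}
\sum_j\pi_j\le C\ell^2 .
\end{equation}
Fix $x$ and a subgroup $D\ne0$, and consider the active steps with $D_{j-1}=D$. At most $C\ell$ of them satisfy $\ell q\sqrt{t_{j-1}}\ge\diam_xD$. For the others, $B=D(x,\sqrt{t_{j-1}})$ is a proper subgroup, since $\diam_xB\le\ell q\sqrt{t_{j-1}}$. Proposition \ref{three} ii) gives $S_{D/B}(t_j,x)\le C\ell^2W^{-1/2}$, so $\phi_j(B)>\phi_j(D)$. At each such step we therefore leave $D$ with probability at least $1/2$. The tower takes at most $\ell$ non-zero values, and \eqref{active} follows. In particular, $D_j=0$ for large $j$ almost surely.

Let $\cR_j=\max_{B\subset D_{j-1}}\phi_j(B)-\phi_j(D_j)$. If $\diam_xD_{j-1}\le\sqrt{t_j}/10$, then $D_{j-1}$ is the maximizer, by Proposition \ref{three} i). So $\cR_j=0$ when the coin fails. The group $A$ has at most $e^{\ell^2}$ subgroups, so Gibbs' variational principle gives $\E\cR_j\le\ell^2W^{-1/4}\pi_j$. This is negligible. By definition,
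\begin{align}
S_{D_j/B}(t_j)&\ge\theta_j\log|D_j/B|-\cR_j&&\text{if }B\subset D_j,\label{quot}\\
S_{B/D_j}(t_j)&\le\theta_j\log|B/D_j|+\cR_j&&\text{if }D_j\subset B\subset D_{j-1}.\label{sub}
\end{align}
We shall compare the numbers
\[
k_j=\E\rk(A/D_j),\qquad a(i,j)=\E\,d_{D_i}(t_j),\qquad a_j=a(j,j).
\]
Note that $a(i,j)\in[0,n]$ is non-decreasing in both indices, that $k_0=0$, and that $k_j\to\rk A$.

\medskip
\textbf{Step 2. The first $i$ steps do not see smaller scales.}
Let $\omega$ range over the histories (coins and subgroups) up to step $i$, and let $w_\omega(x)$ be the probability of $\omega$ given $x$. Then $\nabla\log w_\omega=\sum_{h\le i}\zeta_h$, where $\zeta_h$ is the logarithmic gradient of the transition probability at step $h$. Given the past, $\zeta_h$ has mean zero, and it vanishes if the step is not active. Its second moment is at most $C\ell^2W^{1/2}/t_h$, by Proposition \ref{ent} ii) and because $\diam_x$ is $2$-Lipschitz in $x$. With $\bar\pi_i=\sum_{h\le i}\pi_hW^{-(i-h)/2}$, we get
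\[
\sum_\omega\int|\nabla w_\omega|\di\mu\le\frac{C\ell W^{1/4}\bar\pi_i}{\sqrt{t_i}},\qquad\sum_\omega\int|\nabla\sqrt{w_\omega}|^2\di\mu\le\frac{C\ell^2W^{1/2}\bar\pi_i}{t_i}.
\]
Let $r\le64t_{i+1}$, and let $f_\omega$ be functions on $M$ with $|f_\omega|\le\ell$. We have $\int w(P_rf-f)=-\int_0^r\!\int\langle\nabla w,\nabla P_sf\rangle$, and $|\nabla P_sf|\le C\ell/\sqrt s$ by \eqref{H2}. Hence
\begin{equation}\label{P1}
\big|\E\,P_rf_\omega(x)-\E f_\omega(x)\big|\le C\ell^2W^{-1/4}\bar\pi_i .
\end{equation}
Since $1-P_r\le-rL$ on $L^2(\mu)$, we also have
\begin{equation}\label{P2}
\sum_\omega\iint\big(\sqrt{w_\omega(x)}-\sqrt{w_\omega(y)}\big)^2p_r(x,y)\di\mu\di\mu\le C\ell^2W^{-1/2}\bar\pi_i .
\end{equation}

Let $h\le i$, $G=D_h/D_i$, $t=t_{i+1}$ and $m\in\{2,8\}$. By Proposition \ref{ent} i),
\[
S_G(mt)-P_{(m-1)t}S_G(t)=\int_t^{mt}P_{mt-s}(d_{D_i}-d_{D_h})(s)\,\frac{\mathrm ds}{\tau_s}.
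\]
Take expectations and use \eqref{P1} together with $s/\tau_s=\frac12+O(Ks)$. This gives
\begin{equation}\label{slope}
\E\big[S_G(mt)-S_G(t)\big]\le\frac{\log m}2\big(a(i,i+1)-a(h,i)\big)+\eps_i .
\end{equation}

\medskip
\textbf{Step 3. Coverings that depend on the point.}
This is the key step. The subgroup $B$ below may depend on $x$ in an arbitrary measurable way.

\begin{claim}\label{key}
Let $i\ge-1$ and $i+2\le j\le i+3J$. Let $B\subset D_i$ be a random subgroup which equals $D_i$ unless one of the steps $i+1,\dots,j$ is active. Then $Q=D_i/B$ satisfies
\begin{multline*}
\E\big[S_Q(t_{i+1})-S_Q(t_j)\big]\\
\le C\big((j-i)\log W\big)^3\Big(a(i,j+1)-a_i+\E\big[S_Q(8t_j)-S_Q(t_j)\big]\Big)+\eps_i .
\end{multline*}
\end{claim}

\begin{proof}
Put
\[
\eta=\ell^3W^{-1/4}\Big(\bar\pi_i+\sum_{h=i+1}^{i+3J}\pi_h\Big)+nW^{-i-2},\qquad\vartheta=a(i,j+1)-a_i+\eta .
\]
As a sequence in $i$, $\eta$ is negligible. Throughout the proof $t_{j+1}\le r\le8t_{i+1}$ and $t_j\le s\le8t_{i+1}$.

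Let $\Pi=\Pi^{D_i}_{8t_{i+1}}$. Proposition \ref{split} and \eqref{P1} give $\E\tr\Pi^2\ge a_i-C\vartheta$. We have $\Pi^{D_i}_s\ge\Pi$, and both $\cF^A_r$ and $\Pi$ are at most $\cF^{D_i}_{t_{j+1}}$. Therefore
\begin{equation}\label{nonsplit}
\E\tr\big((g-\Pi_s^{D_i})\cF^A_r\big)\le\E\big[d_{D_i}(t_{j+1})-\tr\Pi^2\big]\le C\vartheta .
\end{equation}

Define $F(r,s)=\E\,[P_rS_Q(s,\cdot)(x)]$, where $Q$ is held fixed when $P_r$ is applied. Let $\lambda_{\omega,B}(x)$ be the probability of $B$ given $x$ and the history $\omega$ up to step $i$. With $v=\nabla_y\log p_r(x,y)$ on $M$,
\[
\partial_rF=-\sum_{\omega,B}\iint\lambda_{\omega,B}(x)\,w_\omega(x)\,\langle\nabla S_Q(s,y),v\rangle\,p_r(x,y)\di\mu\di\mu .
\]
Split $w_\omega(x)$ into $\sqrt{w_\omega(x)w_\omega(y)}$ and $\sqrt{w_\omega(x)}\,(\sqrt{w_\omega(x)}-\sqrt{w_\omega(y)})$. For the first part, use Proposition \ref{ent} ii), the Cauchy--Schwarz inequality and $\sum_B\lambda_{\omega,B}=1$. Its contribution is at most
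\[
C\sqrt{\partial_sF}\,\Big(\sum_\omega\iint w_\omega(y)\,(g-\Pi^{D_i}_s)(v,v)\,p_r(x,y)\di\mu\di\mu\Big)^{1/2}.
\]
Integration in $x$ turns $v\otimes v$ into $\cF^A_r(y)/\tau_r$, so by \eqref{nonsplit} this is at most $C\sqrt{\vartheta\,\partial_sF/r}$. Only terms with $Q\neq0$ contribute to the second part. By the bound $|\nabla S_Q|\le C\ell/\sqrt s$, \eqref{H4} and \eqref{P2}, that part is at most $C\eta/\sqrt{rs}$. Hence
\begin{equation}\label{HJ}
\sqrt{rs}\,|\partial_rF|\le C\sqrt{\vartheta\,s\partial_sF}+C\eta .
\end{equation}
The same gradient bound and \eqref{H4} give $|F(t_{j+1},s)-F(0,s)|\le C\eta$.

Let $\psi(u)=\cos^2(\pi u/2)$ for $|u|\le1$ and $\psi(u)=0$ otherwise. For $1+\log t_j\le u\le1+\log t_{i+1}$, set
\[
Y(r,u)=\vartheta+\int\psi(\log s-u)\,\partial_sF(r,s)\di s .
\]
Integrate by parts in $s$ and use \eqref{HJ} with $|\psi'|\le\pi\sqrt\psi$. This gives $|\partial_rY|\le C\sqrt{\vartheta Y/(re^u)}$. Therefore
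\begin{equation}\label{Y1}
\big|\sqrt{Y(r,u)}-\sqrt{Y(0,u)}\big|\le C\sqrt\vartheta\qquad\text{for }t_{j+1}\le r\le e^u .
\end{equation}
On the other hand, by Proposition \ref{ent} i),
\[
Z(r,s):=s(\partial_s-\partial_r)F=\frac s{\tau_s}\,\E\,P_r(d_B-d_{D_i})(s).
\]
The function $d_B$ is pointwise non-increasing in $s$, and \eqref{P1} applies to $d_{D_i}$. So $Z(r,es)\le Z(r,s)+C\vartheta$. Take $r=e^u$ and integrate against $\psi(\log s-u)\di s/s$. Estimating the terms $s\partial_rF$ by \eqref{HJ}, we obtain
\[
Y(r,u+1)-C\sqrt{\vartheta Y(r,u+1)}\le Y(r,u)+C\sqrt{\vartheta Y(r,u)} .
\]
With \eqref{Y1}, this yields $\sqrt{Y(0,u+1)}\le\sqrt{Y(0,u)}+C\sqrt\vartheta$.

Start from $u_0=1+\log t_j$, where $Y(0,u_0)\le\vartheta+\E[S_Q(8t_j)-S_Q(t_j)]$. We get $Y(0,u_0+m)\le2Y(0,u_0)+Cm^2\vartheta$ for integers $0\le m\le\log(t_{i+1}/t_j)$. The corresponding translates of $\psi$ sum to $1$ on $[u_0,\log t_{i+1}]$. Summing over $m$, and adding the increment between $t_j$ and $et_j$, proves the claim.
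\end{proof}

\textbf{Step 4. Three inequalities.}
Put $\lambda=1/32$.

First, while the threshold $\theta_j$ decreases, the rank grows much more slowly than the dimension. If $j\ge0$ and $J\nmid j+1$, then
\begin{equation}\label{fast}
k_{j+1}-k_j\le\lambda(a_{j+3}-a_{j-1})+\eps_j .
\end{equation}
Indeed, apply \eqref{quot} at step $j$ and \eqref{sub} at step $j+1$ to $D_j/D_{j+1}$. By additivity and monotonicity of entropies, with $Q=D_{j-1}/D_{j+1}$,
\[
\frac{\log q}{3J}(k_{j+1}-k_j)\le\E\big[S_Q(t_j)-S_Q(t_{j+2})\big]+\eps_j .
\]
By Claim \ref{key} and \eqref{slope}, the right side is at most $C(\log W)^3(a_{j+3}-a_{j-1})+\eps_j$. Since $J\le C\log W$, the assumption on $q$ gives \eqref{fast}.

Second, fix an index $s\ge0$ and put $c_j=\E\rk\big(D_s/D_s(x,\sqrt{t_j})\big)$ for $s<j<s+3J$. This sequence is non-decreasing. The quotient $Q=D_s/D_s(x,\sqrt{t_j})$ is zero unless one of the steps $s+1,\dots,j$ is active. In particular $c_j/W\le\eps_s$. We claim that
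\begin{equation}\label{birth}
c_j\le\lambda\big(a(s,j+2)-a_s\big)+k_{s+1}-k_s+\eps_s .
\end{equation}
By Proposition \ref{three} ii), $\E S_Q(8t_{j+1})\le\eps_s$. Claim \ref{key} then gives
\[
\E S_Q(t_{s+1})\le C(\log W)^6\big(a(s,j+2)-a_s\big)+\eps_s .
\]
With $B=D_s(x,\sqrt{t_j})$, the inequalities \eqref{super} and \eqref{quot} give
\[
S_Q(t_{s+1})\ge S_{D_{s+1}/(D_{s+1}\cap B)}(t_{s+1})\ge\tfrac13\big(\log|Q|-\log|D_s/D_{s+1}|\big)-\cR_{s+1}.
\]
These two estimates imply \eqref{birth}.

Third comes the sharp inequality. For $s<j<s+3J-1$,
\begin{equation}\label{sharp}
a(j-1,j)-a(s,j-1)\ge k_{j-1}-k_s-c_{j+1}-\eps_s .
\end{equation}
Let $G=D_s/D_{j-1}$. Outside an event of probability $\eps_s$, we have $\cR_h\le1/5$ for all $s<h<j$. In that case \eqref{sub} and Proposition \ref{three} i) show that $D_{h-1}/D_h$ has no non-zero subgroup of diameter at most $\sqrt{t_h}/10$, since $\frac13\log2-\frac1{100}>\frac15$. So $G$ has no non-zero subgroup of diameter at most $\sqrt{t_{j-1}}/10$: consider the first quotient $D_s/D_h$ in which such a subgroup has non-zero image.

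We can thus apply Proposition \ref{three} iii) with $t=t_j$, $R=W^{1/4}\sqrt{t_j}$ and $\rho=\sqrt{t_{j+1}}$. On the exceptional event, and when $G=0$, we use instead $2S_G(2t)\ge S_G(t)+P_tS_G(t)$, which follows from Proposition \ref{ent} i). Since $G/G(x,\rho)$ is a quotient of $D_s/D_s(x,\rho)$, we obtain with \eqref{P1}
\[
\E\big[S_G(2t_j)-S_G(t_j)\big]\ge\frac{\log2}2(k_{j-1}-k_s-c_{j+1})-\eps_s .
\]
Comparing with \eqref{slope} gives \eqref{sharp}.

\medskip
\textbf{Step 5. Conclusion.}
We use a pigeonhole principle. If $0\le u_0\le u_1\le\dots\le U$, then $u_{i+1}\le2u_i+U/W$ fails for at most $N$ indices, because each failure doubles $u_i+U/W$. Set
\[
\Psi_s=a_s-k_s-2(k_{s+1}-k_s).
\]
We choose one index in each period $[mJ,(m+1)J)$, along which $\Psi$ is almost non-decreasing.

In the first period, choose $s_0\in\{1,5,\dots,4N+1\}$ with $a_{s_0+4}\le2a_{s_0}+n/W$. Summing \eqref{fast} gives $k_{s_0+1}\le4\lambda a_{s_0+3}+\eps_0$. Hence
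\begin{equation}\label{start}
\Psi_{s_0}\ge(1-16\lambda)a_{s_0}-\eps_0\ge\tfrac12a(0,1)-\eps_0 .
\end{equation}

Suppose that $s$ has been chosen in period $m-1$. Let $o=mJ+J/2$ and $U_m=a_{(m+1)J}-a_{mJ}$. By the pigeonhole principle there are $j\in\{o,o-4,\dots,o-8N\}$ and $s'\in\{o,o+4,\dots,o+4N\}$ such that
\begin{gather*}
c_{j+1}\le2c_{j-3}+\eps_s,\\
a_o-a_{j-4}\le2(a_o-a_j)+U_m/W,\qquad a_{s'+4}-a_o\le2(a_{s'}-a_o)+U_m/W .
\end{gather*}
Since $\sum_mU_m\le n$, the terms $U_m/W$ can be absorbed in $\eps_s$. By \eqref{sharp}, and \eqref{birth} for $c_{j-3}$,
\begin{align*}
a_j-k_{j-1}&\ge a(s,j-1)-k_s-2c_{j-3}-\eps_s\\
&\ge\Psi_s+(1-2\lambda)\big(a(s,j-1)-a_s\big)-\eps_s\ \ge\ \Psi_s-\eps_s .
\end{align*}
Summing \eqref{fast} from $j-1$ to $s'$, within period $m$, gives
\[
k_{s'+1}-k_{j-1}\le4\lambda(a_{s'+3}-a_{j-2})+\eps_s\le8\lambda(a_{s'}-a_j)+\eps_s .
\]
Therefore
\[
\Psi_{s'}\ge a_{s'}-k_{j-1}-2(k_{s'+1}-k_{j-1})\ge a_j-k_{j-1}-\eps_s\ge\Psi_s-\eps_s .
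\]
We iterate, starting from \eqref{start}. Since $\Psi_s\le n-k_s\to n-\rk A$, we get
\[
n-\rk A\ge\tfrac12a(0,1)-C\ell^CW^{-c}.
\]
The last term is at most $1/100$ when $C_0$ is large, and $a(0,1)=\int_Md_A(t_0/W,x)\di\mu$. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{A}}

We apply Theorem \ref{main} to $A=(\Z/q\Z)^k$ with $k\le n+1$, and to $W=\ell^{C_1}$. Here $C_1\ge C_0$ is an absolute constant fixed in the next section. Since $\ell\le n+(n+1)\log_2q$, we can choose $C_*$ so that
\begin{equation}\label{qn}
q\ge q_n\quad\Longrightarrow\quad\log q\ge C_0(\log W)^6 .
\end{equation}

Let $\mathrm k_{D^2}(M^n,g)\le\delta$, and suppose that $H_1(M;\Z)$ surjects onto $A=(\Z/q\Z)^{n+1}$ with $q\ge q_n$. Equip $M$ with the weighted metric of Proposition \ref{time}, for which $K=4\delta/D^2$.

We first reduce to finitely many $q$. We use \cite[Theorem 1.1]{DSZZ}: there are $\eps(n)$ and $C(n)$ such that, in an $\mathrm{RCD}^*(-1,n+1)$ space of rectifiable dimension $n$, the image of the fundamental group of an $\eps(n)$-ball has a subgroup of index at most $C(n)$ with a nilpotent basis of length at most $n$. After rescaling, and for $\delta$ small, it follows that $\pi_1(M)$ has an $n$-generated subgroup of index at most $C(n)$. Its image in $A$ has index at least $q$, so $q\le C(n)$.

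The covering $X$ with group $A$ has diameter at most $4|A|D$. Take $t_0=(80|A|D)^2$. Both $|A|$ and $W$ are now bounded in terms of $n$, so $Kt_0\le W^{-2}$ if $\delta\le\delta(n)$. By \eqref{qn}, Theorem \ref{main} gives $n+1\le n+1/100$, a contradiction.

Finally, suppose that $b_1(M;\F_{p_i})>n$ for distinct primes $p_1,\dots,p_r$. By the Chinese remainder theorem, $H_1(M;\Z)$ surjects onto $(\Z/q\Z)^{n+1}$ with $q=p_1\cdots p_r$. Hence $2^r\le q<q_n$.\qed

\section{Proof of Theorem \ref{B}}

The inequality follows from Theorem \ref{A}, and flat tori give equality. Assume now that $\Ric\ge0$ and $b_1(M;\F_p)=n$ with $p\ge q_n$. Let $\mu$ be the normalized volume, $K=0$ and $A=H_1(M;\F_p)$.

\medskip
\textbf{Step 1.} We prove that $\bar d(t):=\int_Md_A(t,x)\di\mu\ge1/4$ whenever $t\le n^{-C}D^2$.

Let $h(t)=-\iint p_t\log p_t\di\mu\di\mu$, so that $2th'(t)=\bar d(t)$. By \eqref{H3} and convexity of relative entropy, $h(D^2)\ge-1$. Every point $x$ is at distance $\sigma\ge D/2$ from some other point. The Bishop--Gromov inequality centered at the latter gives, for $r<D/2$,
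\[
\mu(B_r(x))\le1-\Big(\frac{\sigma-r}{\sigma+r}\Big)^n\le\frac{4nr}D .
\]
By \eqref{H4}, half of the mass of $p_t(x,\cdot)$ lies in such a ball with $r=C\sqrt{nt}$. Hence $-h(t)\ge\frac12\log(D/\sqrt t)-C\log n$. As $\bar d$ is non-increasing,
\[
\bar d(t)\log(D/\sqrt t)\ge h(D^2)-h(t)\ge\tfrac12\log(D/\sqrt t)-C\log n ,
\]
and the assertion follows.

\medskip
\textbf{Step 2.} We prove that $b_1(M;\R)>0$.

Suppose not, and fix $x$. By \cite{Mac}, $\pi_1(M,x)$ is generated by its elements of length less than $3D$, with defining relations of the form $\alpha\beta=\gamma$ among them. Apply Lemma \ref{lift} to $(A,|\cdot|_x)$ with $R=3D$. The map $\iota$ induces a homomorphism from $\pi_1(M,x)$ to a free abelian group, and this homomorphism must vanish. So the generators map into the subgroup $F$ of the lemma. Thus $A=F$ and $\diam_xA\le9\ell^2D$.

We may therefore take $t_0=(180\ell^2D)^2$ in Theorem \ref{main}. Fix $C_1$ so large that Step 1 applies to $t_0/W$. We obtain $n+1/8\le n+1/100$, a contradiction.

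\medskip
\textbf{Step 3.} We conclude by induction on $n$.

A harmonic form representing a primitive class in $H^1(M;\Z)$ is parallel. It exhibits $M$ as the mapping torus of an isometry $f$ of a closed connected manifold $M'$ of dimension $n-1$ with $\Ric\ge0$. Then
\[
H_1(M;\F_p)\simeq\F_p\oplus H_1(M';\F_p)/\operatorname{im}(f_*-1).
\]
Since $b_1(M';\F_p)\le n-1$, equality holds here and $f_*$ is trivial modulo $p$. By induction $M'$ is a flat torus (a circle if $n=2$). The action of the isometry $f$ on $H_1(M';\Z)$ has finite order and is trivial modulo $p\ge3$. By Minkowski's lemma it is trivial. So $b_1(M;\R)=n$, and $M$ is a flat torus by Bochner's theorem.\qed

\section{Appendix: two facts on abelian groups}

The first lemma lifts a ball to a free abelian group, modulo a subgroup of controlled diameter. It uses dissociated sets and Freiman homomorphisms, which are standard tools of additive combinatorics \cite{TV}.

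\begin{lemma}\label{lift}
Let $G$ be an abelian group with $|G|\le2^\ell$, equipped with a norm, and let $\Sigma=\{\gamma:|\gamma|\le R\}$. There exist a subgroup $F\subset G$ whose elements have norm at most $3\ell^2R$, a free abelian group $\Lambda$ of rank at most $\ell$, a homomorphism $\pi:\Lambda\to G/F$ and a map $\iota:\Sigma\to\Lambda$ such that $\pi(\iota(\gamma))=\gamma+F$ and
\[
\iota(\alpha+\beta)=\iota(\alpha)+\iota(\beta)\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Sigma .
\]
\end{lemma}

\begin{proof}
Take a maximal family $g_1,\dots,g_m\in\Sigma$ whose $2^m$ subset sums are distinct. Then $m\le\ell$. Let $\pi_0:\Z^m\to G$ be given by $\pi_0(z)=\sum z_ig_i$. By maximality, each $\gamma\in\Sigma$ equals $\pi_0(z(\gamma))$ for some $z(\gamma)\in\{-1,0,1\}^m$. Let $V\subset\R^m$ be the span of $\ker\pi_0\cap[-3,3]^m$. Set
\[
F=\pi_0(V\cap\Z^m),\qquad\Lambda=\Z^m/(V\cap\Z^m),
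\]
let $\pi$ be induced by $\pi_0$, and let $\iota(\gamma)$ be the class of $z(\gamma)$. Additivity holds because $z(\alpha)+z(\beta)-z(\alpha+\beta)\in\ker\pi_0\cap[-3,3]^m$. Choose a basis of $V$ in this set. Rounding coordinates shows that each point of $V\cap\Z^m$ is congruent modulo $\ker\pi_0$ to a point of $[-3m,3m]^m$. Its image has norm at most $3m^2R$.
\end{proof}

The second lemma is an entropic version of \cite[Lemma 2.4]{GT}. It rests on the Shannon--Stam inequality \cite{CT}: independent random vectors in $\R^m$ with bounded, compactly supported densities satisfy $h(Z+Z')\ge\frac12(h(Z)+h(Z'))+\frac m2\log2$.

\begin{lemma}\label{epi}
Let $e_1,\dots,e_m$ be linearly independent in a free abelian group $\Lambda$, and let $\xi,\xi'$ be independent finitely supported random elements of $\Lambda$. For $u\in[0,1]^m$ let $\eta_u=\sum\beta_ie_i$, where the $\beta_i$ are further independent Bernoulli variables with parameters $u_i$. Then
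\[
\int_{[0,1]^m}H(\xi+\xi'+\eta_u)\di u\ge\frac{H(\xi)+H(\xi')}2+\frac m2\log2 .
\]
\end{lemma}

\begin{proof}
Let bars denote classes modulo $\bigoplus\Z e_i$. We have
\[
H(\xi+\xi'+\eta_u)\ge H(\bar\xi+\bar\xi')+H(\xi+\xi'+\eta_u\mid\bar\xi,\bar\xi')
\]
and $2H(\bar\xi+\bar\xi')\ge H(\bar\xi)+H(\bar\xi')$. So we may assume that $\Lambda=\Z^m$ with its standard basis. Let $U,U'$ be independent and uniform on $[0,1)^m$. Then $Z=\xi+U$ and $Z'=\xi'+U'$ have differential entropies $H(\xi)$ and $H(\xi')$. The fractional part of $U+U'$ is uniform. Given that it equals $(1-u_i)_i$, the integer part has the law of $\eta_u$. Hence $h(Z+Z')$ is the integral in the statement, and the Shannon--Stam inequality concludes the proof.
\end{proof}

\end{document}
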